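\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rmrk}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Bandwidth Adaptive MSR Codes for Arbitrary Sets of Helper Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimum storage regenerating (MSR) code stores $\alpha$ symbols on each of $n$ nodes so that any $k$ nodes determine the data. It is bandwidth adaptive if a failed node can be repaired exactly, with optimal bandwidth, from any $d$ helpers, for every $d$ in a set $D$. This forces $\alpha$ to be a multiple of $L=\lcm\{d-k+1:d\in D\}$. Mahdaviani, Mohajer and Khisti attained $\alpha=L$ for $D=\{2(k-1),3(k-1),\dots,(\delta+1)(k-1)\}$. For general $D$, the known codes need $\alpha$ exponential in $n$.

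We show that the optimal value $\alpha=L$ is attained for every set $D\subseteq\{2k-2,\dots,n-1\}$. Any field of size at least $n^3$ suffices, and size at least $2n$ suffices when $L\ge2(\max D)^3$. We also remove the restriction on the coding rate. For every $D\subseteq\{k+1,\dots,n-1\}$ we construct codes over large fields in which $\alpha$ does not depend on $n$ and exceeds $L$ by a factor of at most $2^{O(k)}$. This factor is polynomial in $\max D$ when $k/\min D$ is bounded away from one.
\end{abstract}

\section{Introduction}

A distributed storage system protects a file by encoding it over $n$ nodes. With a maximum distance separable (MDS) code, each node holds $\alpha$ symbols and any $k$ nodes determine the $k\alpha$ symbols of the file. The number $\alpha$ is called the \emph{subpacketization level}. When a node fails, its replacement downloads $\beta$ symbols from each of $d$ surviving \emph{helpers}. Dimakis \emph{et al.} \cite{Dimakis} showed that $\beta\ge\alpha/(d-k+1)$, and MDS codes attaining this bound are called \emph{minimum storage regenerating} (MSR) codes.

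The optimal total traffic $d\beta$ decreases as $d$ grows, but the number of nodes that are free to help varies over time. One would therefore like a single code that is optimal for all $d$ in a prescribed set $D$. Such a code is called \emph{bandwidth adaptive}. Ye and Barg \cite{YeBarg} constructed one for every $D$, with $\alpha=L^n$, where $L$ is the least common multiple of the numbers $d-k+1$.

Mahdaviani, Mohajer and Khisti \cite{MMK} extended the Product Matrix (PM) codes of \cite{PM} and reduced $\alpha$ to $(k-1)\lcm(1,\dots,\delta)$ for the set $D=\{2(k-1),\dots,(\delta+1)(k-1)\}$. Their result has two restrictions. The number of helpers must be a multiple of $k-1$, and it must be at least $2k-2$, which keeps the coding rate below about one half. They left open the design of high-rate adaptive codes with small $\alpha$.

In this work we remove both restrictions. Throughout the range $d\ge2k-2$ we attain the smallest possible subpacketization, $\alpha=L$, for every $D$. Below this range we obtain codes in which $\alpha$ is linear in $L$ and independent of $n$.

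Our code is a stack of layers, each of which is a tensor product of small factors. To every $d\in D$ we assign one of the factors. In a repair, the helpers combine layers that differ in that factor only. The remaining factors then form an MDS code of dimension $k-1$, and this reduces the solvability of the repair equations to a counting argument.

Section~\ref{sec:model} gives the model and the main results, and Section~\ref{sec:related} compares them with earlier work. The coding scheme is presented in Section~\ref{sec:scheme}. Its field size and subpacketization level are treated in Section~\ref{sec:disc}. Two proofs concerning small fields follow the conclusion.

\section{Model and Main Results}\label{sec:model}

\subsection{Model}

We use the model of \cite{MMK}. All stored and transmitted symbols belong to a finite field $\Fq$, whose algebraic closure is denoted by $\Fb$. We write $[n]=\{1,\dots,n\}$. Let $D=\{d_1,\dots,d_\delta\}$ with $2\le k<d_1<\dots<d_\delta<n$, and put
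\[
s_i=d_i-k+1,\qquad S=\{s_1,\dots,s_\delta\},\qquad L=\lcm(s_1,\dots,s_\delta).
\]
The value $d=k$ is omitted because every MDS code has optimal repair from $k$ helpers.

\begin{defn}[Bandwidth Adaptive MSR Code]
An $(n,k,D,\alpha)$ adaptive MSR code maps a file of $k\alpha$ symbols to $n$ node contents of $\alpha$ symbols each, with the following properties.
\begin{itemize}
\item \emph{Data Reconstruction:} The contents of any $k$ nodes determine the file.
\item \emph{Exact Repair:} For every node $f$, every $d\in D$ and every set $\cH\subseteq[n]\setminus\{f\}$ of size $d$, the content of $f$ can be computed by downloading $\alpha/(d-k+1)$ symbols from each node of $\cH$.
\end{itemize}
All encoding and repair maps in this paper are linear.
\end{defn}

\begin{rmrk}\label{rem:lower}
Each helper sends a whole number of symbols, so $L$ divides $\alpha$. Moreover, Alrabiah and Guruswami \cite{AG} proved that a linear MSR code with $r\ge2$ parity nodes, repaired from all surviving nodes, has $\alpha\ge\exp\big((k-1)(r-1)/(2r^2)\big)$. Applying this to $d_1+1$ of the nodes gives
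\begin{equation}\label{eq:lower}
\alpha\ge\max\Big\{L,\ \exp\Big(\frac{k-1}{4s_1}\Big)\Big\}.
\end{equation}
\end{rmrk}

\subsection{Main Results}

\begin{thm}\label{thm:main}
For all $n$, $k$ and $D$, and over every sufficiently large finite field, there is an $(n,k,D,\alpha)$ adaptive MSR code with
\begin{align}
\alpha&=L &&\text{if } d_1\ge2k-2,\label{eq:low}\\
\alpha&\le L\cdot\min\{s_\delta,3^k\}\cdot(5s_1)^{4\lceil(k-1)/s_1\rceil} &&\text{if } d_1<2k-2.\label{eq:high}
\end{align}
To form its repair symbols, a helper needs to know only the failed node and the number of helpers.
\end{thm}

The value in (\ref{eq:low}) is optimal by Remark~\ref{rem:lower}. By (\ref{eq:lower}), some term exponential in $(k-1)/s_1$ is unavoidable in (\ref{eq:high}). The next theorem shows that small fields suffice in the range of (\ref{eq:low}), if the repair symbols may depend on the set of helpers.

\begin{thm}\label{thm:field}
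Suppose that $d_1\ge2k-2$. An $(n,k,D,\alpha)$ adaptive MSR code over $\Fq$ exists in each of the following cases:
\begin{itemize}
\item[(a)] $q\ge n^3$ and $\alpha=L$;
\item[(b)] $q\ge2n$ and $\alpha$ is any multiple of $L$ with $\alpha\ge2d_\delta^3$;
\item[(c)] $q\ge n$ and $\alpha=3L$.
\end{itemize}
\end{thm}

Part (b) gives the optimal subpacketization over a field of linear size as soon as $L\ge2d_\delta^3$. For instance, this holds if $d_\delta$ is large and the four largest elements of $D$ are consecutive.

\section{Related Works}\label{sec:related}

Cadambe \emph{et al.} \cite{Cadambe} obtained adaptive exact repair at the MSR point in the limit $\alpha\to\infty$. The finite constructions closest to ours are listed in Table~\ref{tab}. Liu, Li and Tang \cite{LLT} lowered the exponent of the Ye--Barg codes, and Zhang \cite{Zhang} lowered the base. In all three families $\alpha$ grows exponentially with $n$, even when $d_1\ge2k-2$. For the sets $D$ treated in \cite{MMK}, the value $(k-1)\lcm(1,\dots,\delta)$ equals $L$, so (\ref{eq:low}) extends the subpacketization of \cite[Theorem~1]{MMK} to all sets in the PM range. The earlier codes in the table are explicit, and those of \cite{LLT} also minimize the number of symbols read by a helper. Our codes do not have these two properties.

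\begin{table}[ht]
\centering
\caption{Bandwidth adaptive MSR codes with exact repair}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Code & Set $D$ & Subpacketization $\alpha$\\ \hline
\cite{YeBarg} & arbitrary & $L^n$\\
\cite{LLT} & arbitrary & $L^{\lceil n/s_1\rceil}$ if $s_1\le4$, otherwise $\lcm(4,L)^{\lceil n/4\rceil}$\\
\cite{Zhang} & arbitrary & $\lcm(s_1,\dots,s_{\delta-1})\,s_\delta^{\,n}$\\
\cite{MMK} & $\{2(k-1),\dots,(\delta+1)(k-1)\}$ & $L$\\
Theorem~\ref{thm:main} & arbitrary with $d_1\ge2k-2$ & $L$\\
Theorem~\ref{thm:main} & arbitrary with $d_1<2k-2$ & at most $L\min\{s_\delta,3^k\}\,s_1^{O(k/s_1)}$\\ \hline
\end{tabular}
\end{table}

For a single value of $d$, several codes have $\alpha$ independent of $n$. With $s=d-k+1$, the PM codes \cite{PM} have $\alpha=s$ for $d\ge2k-2$, and cascade codes \cite{Cascade} have $\alpha=s^k$ for all $d$. Duursma and Wang \cite{DW} generalized the PM codes to higher rates by means of symmetric and exterior powers. Their repair scheme requires a certain determinant to be nonzero, which they verified by computer for small parameters. Wang \emph{et al.} \cite{Wang} recently proved this for two infinite families, which cover $d\ge4(k-1)/3$.

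In the other direction, Shah \emph{et al.} \cite{Shah} showed that no linear MSR code has $\alpha=s$ when $k<d<2k-3$. Hence the threshold $2k-2$ in (\ref{eq:low}) could be lowered by at most one.

We use several ideas from these works. Lemma~\ref{lem:mds} is the data reconstruction argument of \cite{DW} in dual form, and we apply it repeatedly. The shortening step is from \cite{PM}. Combining several layers into one repair symbol is the mechanism of \cite{YeBarg} and \cite{MMK}, and it also underlies communication efficient secret sharing \cite{HLKB}. A cyclic grouping of repeated layers appears in \cite{Zhang}. The coupling of adjacent layers in Appendix~\ref{app:a} is modelled on that of \cite{MMK}.

\section{Coding Scheme}\label{sec:scheme}

We first fix the design parameters. Let $\kappa=k-1$, and for $s\in S$ put
\[
p(s)=\lceil\kappa/s\rceil,\qquad z(s)=s/\gcd(s,\kappa).
\]
Partition $[\kappa]$ into consecutive intervals $I_1,\dots,I_m$, called \emph{levels}, as follows. Each value $p(s)$ forms a level by itself, and the other levels are the maximal intervals containing no such value. Let $i(s)$ be the index of the level $\{p(s)\}$, and put
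\[
g_i=|I_i|,\qquad t_i=1+g_1+\dots+g_i .
\]
Thus $t_0=1$, $t_m=k$ and $t_{i(s)}=p(s)+1$. Choose positive integers $\mu,y_1,\dots,y_m$ such that
\begin{equation}\label{eq:design}
z(s)\le y_{i(s)}\quad\text{and}\quad z(s)\mid\mu\,y_{i(s)}\qquad\text{for all }s\in S.
\end{equation}
The subpacketization level of the code will be
\begin{equation}\label{eq:alpha}
\alpha=\mu\,y_1\cdots y_m\,N,\qquad\text{where}\quad N=\prod_{i=1}^m\binom{t_i-1}{g_i}=\frac{\kappa!}{g_1!\cdots g_m!}.
\end{equation}
Specific choices of $\mu$ and the $y_i$ are made in Section~\ref{sec:alpha}.

\subsection{Coding for Storage}

Let $V_i=\Fq^{t_i}$. At level $i$ we choose $y_i$ families of linear forms on $V_i$, each with one form per node:
\[
\ell_{i,j,h}\in V_i^*,\qquad j\in[y_i],\ h\in[n].
\]
The forms are in \emph{general position} if, for all $i$ and $j$, any $t_i$ of $\ell_{i,j,1},\dots,\ell_{i,j,n}$ are linearly independent.

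A \emph{layer} is an element $\omega=(j_0,j_1,\dots,j_m)$ of $\Omega=[\mu]\times[y_1]\times\dots\times[y_m]$. Writing $\ext{g}$ for the $g$th exterior power, define
\[
E=\bigotimes_{i=1}^m\ext{g_i}V_i,\qquad E_h^\omega=\bigotimes_{i=1}^m\ext{g_i}(\ker\ell_{i,j_i,h})\subseteq E .
\]
The file is a linear functional on $\bigoplus_{\omega\in\Omega}E$. Node $h$ stores its restriction to $\bigoplus_{\omega\in\Omega}E_h^\omega$, that is, its values on a basis of this subspace. Since $\dim E_h^\omega=N$, a node stores the number of symbols given in (\ref{eq:alpha}).

\begin{example}\label{ex:one}
Let $k=4$ and $D=\{5,6,7\}$, with any $n\ge8$. For $s=2,3,4$ we have $p(s)=2,1,1$ and $z(s)=2,1,4$. The levels are $\{1\},\{2\},\{3\}$, and (\ref{eq:design}) holds with $\mu=1$ and $(y_1,y_2,y_3)=(4,2,1)$. There are eight layers, each carrying a trilinear form on $\Fq^2\times\Fq^3\times\Fq^4$. A node stores the restriction of each form to a product of three hyperplanes. Thus $N=1\cdot2\cdot3$ and $\alpha=48$.
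\end{example}

\subsection{Data Reconstruction}

Call a family of subspaces $X_h\subseteq X$ an \emph{$a$-MDS family} if $X$ is the direct sum of any $a$ of them.

\begin{lem}\label{lem:mds}
Let $(X_h)$ be an $a$-MDS family in $X$. Let $V$ have dimension $a+g$, and let $\ell_h$ be linear forms on $V$, any $a+g$ of which are independent. Then the subspaces $X_h\otimes\ext{g}(\ker\ell_h)$ form an $(a+g)$-MDS family in $X\otimes\ext{g}V$.
\end{lem}

\begin{proof}
Let $K$ be a set of $a+g$ indices, and let $(v_h)_{h\in K}$ be the basis of $V$ dual to $(\ell_h)_{h\in K}$. The wedge products $v_J$, for the $g$-subsets $J$ of $K$, form a basis of $\ext{g}V$. Those with $h\notin J$ form a basis of $\ext{g}(\ker\ell_h)$. The summation map from $\bigoplus_{h\in K}X_h\otimes\ext{g}(\ker\ell_h)$ to $X\otimes\ext{g}V$ is therefore the direct sum, over $J$, of the maps
\[
\bigoplus_{h\in K\setminus J}X_h\otimes v_J\longrightarrow X\otimes v_J .
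\]
Each of these is bijective because $|K\setminus J|=a$.
\end{proof}

\begin{thm}\label{thm:dc}
If the forms are in general position, the file consists of $k\alpha$ symbols and is determined by any $k$ nodes.
\end{thm}

\begin{proof}
Fix a layer $\omega$. Start with the $1$-MDS family $X_h=X=\Fq$, and apply Lemma~\ref{lem:mds} at the levels $1,\dots,m$ in turn. After level $i$ the family is $t_i$-MDS. Hence $(E_h^\omega)$ is a $k$-MDS family in $E$. It follows that $\dim E=kN$, and that a functional on $E$ is determined by its restrictions to any $k$ of these subspaces.
\end{proof}

\subsection{Bandwidth Adaptive Exact Repair}

\begin{thm}\label{thm:repair}
Let $T=\min\{2^n,n^{d_\delta}\}$ and $q\ge2n^3T\alpha$. There are forms in general position over $\Fq$ such that, for every $s\in S$, every node can be repaired from any $\kappa+s$ helpers, each sending $\alpha/s$ symbols.
\end{thm}

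We first describe the repair symbols, assuming general position. Fix the failed node $f$ and $s\in S$, and write $d=\kappa+s$, $p=p(s)$, $z=z(s)$ and $i=i(s)$.

For each choice of the indices $j_u$ with $u\in[m]\setminus\{i\}$, list the $\mu y_i$ corresponding layers so that $j_i$ runs cyclically through $[y_i]$. Cut the list into consecutive groups of $z$ layers, called \emph{windows}. This is possible by (\ref{eq:design}). The layers of a window use $z$ different families of forms at level $i$, and the same family at every other level. Each window is repaired separately.

Fix a window and number its layers by $j\in[z]$. Write $\ell_{j,h}$ for the form of node $h$ at level $i$ in the $j$th layer. For $u\ne i$, write $W_{u,h}$ for the kernel of the form of node $h$ at level $u$. Since $g_i=1$, the part of the file in this window is a functional on $\big(\bigotimes_{u\ne i}\ext{g_u}V_u\big)\otimes V_i^z$, and node $h$ stores its restriction to
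\begin{equation}\label{eq:node}
\Big(\bigotimes_{u\ne i}\ext{g_u}W_{u,h}\Big)\otimes\ker\ell_h .
\end{equation}
Here $\ell_h:V_i^z\to\Fq^z$ is the map $(v_1,\dots,v_z)\mapsto(\ell_{1,h}(v_1),\dots,\ell_{z,h}(v_z))$.

Put $b=z\kappa/s-(p-1)z$. By the definitions of $p$ and $z$, this is an integer with $0<b\le z$. Fix a Reed--Solomon code $\cB\subseteq\Fq^z$ of dimension $b$. For $h\ne f$ define
\begin{align*}
X&=\bigotimes_{u<i}\ext{g_u}V_u\otimes\bigotimes_{u>i}\ext{g_u}W_{u,f}, & U&=\ell_f^{-1}(\cB),\\
X_h&=\bigotimes_{u<i}\ext{g_u}W_{u,h}\otimes\bigotimes_{u>i}\ext{g_u}(W_{u,f}\cap W_{u,h}), & U_h&=U\cap\ker\ell_h .
\end{align*}
The space $X_h\otimes U_h$ lies in (\ref{eq:node}). \emph{Helper $h$ sends the restriction of the file to $X_h\otimes U_h$.}

Let us count these symbols. Level $i$ contributes the factor $p$ to $N$. At a level $u>i$, intersecting with $W_{u,f}$ multiplies the dimension by $\binom{t_u-2}{g_u}/\binom{t_u-1}{g_u}=(t_{u-1}-1)/(t_u-1)$, and these ratios have product $p/\kappa$. Also, $(\ell_f,\ell_h)$ maps $V_i^z$ onto $\Fq^{2z}$. Therefore
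\begin{equation}\label{eq:dims}
\dim X_h=\frac N\kappa,\qquad\dim U_h=(p-1)z+b=\frac{z\kappa}s,\qquad\dim U=pz+b=\frac{zd}s .
\end{equation}
A helper sends $Nz/s$ symbols per window, which makes $\alpha/s$ in total.

The key property of this choice is that
\begin{equation}\label{eq:key}
(X_h)_{h\ne f}\ \text{is a $\kappa$-MDS family in }X.
\end{equation}
Indeed, by Lemma~\ref{lem:mds} the levels $u<i$ give an $a$-MDS family with $a=t_{i-1}=t_i-1$. For $u>i$ the space $W_{u,f}$ has dimension $t_u-1$, and any $t_u-1$ of the forms of the other nodes are independent on it. Applying the lemma with $V=W_{u,f}$ turns a $(t_{u-1}-1)$-MDS family into a $(t_u-1)$-MDS family. The process ends at $t_m-1=\kappa$.

The space $X\otimes U$ contains the space (\ref{eq:node}) of node $f$. Hence a set $\cH$ of $d$ helpers repairs the window if
\begin{equation}\label{eq:span}
\sum_{h\in\cH}X_h\otimes U_h=X\otimes U .
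\end{equation}
The left side is always contained in the right side, which has dimension $Nzd/s$.

\begin{lem}\label{lem:span}
For each $f$, each $\cH$ and each window, there are forms in general position over $\Fb$ for which (\ref{eq:span}) holds.
\end{lem}

\begin{proof}
Start from any forms in general position over $\Fb$. Regard the coefficients of $\ell_{j,h}$, for $j\in[z]$ and $h\in\cH$, as variables, and keep all other forms fixed. The spaces $X$, $X_h$ and $U$ do not depend on these variables. Consider the map
\[
\Phi:\bigoplus_{h\in\cH}X_h\otimes U\longrightarrow(X\otimes U)\oplus\bigoplus_{h\in\cH}X_h\otimes\Fb^{\,z},\qquad
(\xi_h)_h\longmapsto\Big(\sum_h\xi_h,\ \big((1\otimes\ell_h)\xi_h\big)_h\Big).
\]
By (\ref{eq:dims}) and (\ref{eq:key}), both sides have dimension $Nzd^2/(\kappa s)$. The map $\Phi$ is onto if and only if (\ref{eq:span}) holds and each $\ell_h$ maps $U$ onto $\Fb^{\,z}$. General position is the nonvanishing of a nonzero polynomial in our variables. It is therefore enough to show that the polynomial $\det\Phi$ is nonzero, and for this purpose we may use forms that are not in general position.

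For each $j$, extend $\ell_{j,f}$ to a basis $\ell_{j,f},\phi_{j,1},\dots,\phi_{j,p}$ of $V_i^*$. In these coordinates $U$ is a direct sum of \emph{blocks}: one copy of $\cB$, and one line for each of the $pz$ coordinates $\phi_{j,v}$.

Pick $s$ of the helpers. Go around $[z]$ cyclically, giving each of them in turn the next $b$ indices. Each index is given to exactly $sb/z=\kappa-(p-1)s$ helpers. If helper $h$ receives the index $j$, set $\ell_{j,h}=\ell_{j,f}$. For each $j$ this leaves $d-\kappa+(p-1)s=ps$ helpers whose $j$th form is not yet defined. Divide them into $p$ groups of size $s$, and set $\ell_{j,h}=\phi_{j,v}$ in the $v$th group.

Now each of the $s$ chosen helpers reads $b$ coordinates of $\cB$ and $z-b$ of the lines, and every other helper reads $z$ of the lines. Any $b$ coordinates of $\cB$ form an information set. Hence every $\ell_h$ maps $U$ onto $\Fb^{\,z}$, and $U_h$ is the sum of the blocks that $h$ does not read. Each block $Z$ is read by exactly $s$ helpers, so it lies in $U_h$ for exactly $\kappa$ helpers. By (\ref{eq:key}), the left side of (\ref{eq:span}) contains $X\otimes Z$. Thus (\ref{eq:span}) holds and $\Phi$ is onto.
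\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
Regard the coefficients of all forms as variables. By Cramer's rule, the kernel of a matrix with $r$ independent rows is spanned by the vectors of signed $r\times r$ minors associated with its sets of $r+1$ columns. The spaces $W_{u,h}$, $W_{u,f}\cap W_{u,h}$ and $U_h$ are such kernels, with $r=1$, $2$ and $2z-b$. Consequently there is a list of vectors, whose entries are polynomials of degree at most $2\kappa+2z\le2d$, that spans $X_h\otimes U_h$ whenever the forms are in general position.

Join these lists for $h\in\cH$ into a matrix. By Lemma~\ref{lem:span}, one of its minors of order $Nzd/s$ is a nonzero polynomial. In general position, the nonvanishing of this minor implies (\ref{eq:span}). Since $s\ge2$, its degree is at most $n^2Nz$. Multiply these minors over all windows and over the at most $nT$ pairs $(f,\cH)$. The product has degree at most $n^3T\alpha$.

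There are at most $k\alpha$ families of forms. For each of them, general position is the nonvanishing of at most $T$ determinants of degree at most $k$. Multiplying by these determinants as well gives a nonzero polynomial of degree less than $2n^3T\alpha\le q$. It is nonzero at some point with coordinates in $\Fq$, and this point gives the required forms.
\end{proof}

\begin{example}
In Example~\ref{ex:one} we have $\dim X_h=2$ in every repair. For $d=7$ there are two windows of four layers with $\dim U_h=3$, so a helper sends $12$ symbols. For $d=6$ there are eight windows of one layer with $\dim U_h=1$, which gives $16$ symbols. For $d=5$ the layers are grouped along the second level into four windows of two layers. Then $\dim U_h=3$, which gives $24$ symbols. These are the optimal values $48/4$, $48/3$ and $48/2$.
\end{example}

\section{Discussion and Properties}\label{sec:disc}

We now complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:field}. In the range $d_1\ge2k-2$, both use the shortening argument of \cite{PM}.

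\begin{lem}\label{lem:short}
An $(n+c,k+c,\{d+c:d\in D\},\alpha)$ adaptive MSR code yields an $(n,k,D,\alpha)$ adaptive MSR code. Only the repairs of the first $n$ nodes from helper sets containing the last $c$ nodes are needed.
\end{lem}

\begin{proof}
Keep the files for which the last $c$ nodes store zero. The contents of any $k+c$ nodes are independent, so these files form a space of dimension $k\alpha$. The last $c$ nodes can now be deleted, since their contents and repair symbols are known to be zero in every reconstruction and repair.
\end{proof}

Shortening does not change the set $S$. When $d_1\ge2k-2$ we take $c=s_1-k+1\ge0$. The longer code then has length $n'=n+c<2n$, and its value of $\kappa$ is $s_1\ge2$.

\subsection{Field Size Requirement}\label{sec:field}

A code over $\mathbb{F}_{q^r}$ is also a code over $\Fq$, with $r$ times the subpacketization. Hence part (c) of Theorem~\ref{thm:field} follows from part (a). In the same way, Theorem~\ref{thm:repair} shows that (\ref{eq:high}) holds over every field with $q\ge n$ at the cost of a further factor $d_\delta+4+\lceil\log_2\alpha\rceil=O(d_\delta)$, which is still independent of $n$.

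For parts (a) and (b) we construct the longer code, with $\kappa=s_1$, as a PM code with matrix coefficients. Let $y=\alpha/\kappa$. Choose distinct $e_1,\dots,e_{n'}\in\Fq$, and matrices $\Lambda_1,\dots,\Lambda_{n'}\in\Fq^{y\times y}$ whose pairwise differences are invertible. The file is a pair of symmetric polynomials $A(x,x')$ and $B(x,x')$, of degree less than $\kappa$ in each variable, with coefficients in $\Fq^y$. It consists of $(\kappa+1)\alpha$ symbols. Node $h$ stores the $\alpha$ coefficients of
\[
C_h(x)=A(e_h,x)+\Lambda_hB(e_h,x).
\]
Up to scaling of the stored symbols, the code of \cite{MMK} is the case $\Lambda_h=e_h^\kappa I+e_h^{-\kappa}J$, where $J$ is a nilpotent shift matrix.

Consider a failed node $f$ and a set $\cH$ of $\kappa+s$ helpers, and let $\beta=\kappa y/s$. For a $\beta\times y$ matrix $P$, define the linear map
\begin{equation}\label{eq:R}
R(P):(w,C)\longmapsto\big(w(e_h)+P(\Lambda_h-\Lambda_f)^{-1}C(e_h)\big)_{h\in\cH},
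\end{equation}
where $w$ and $C$ are polynomials of degree less than $\kappa$ with coefficients in $\Fq^\beta$ and $\Fq^y$. It is square, of order $(\kappa+s)\beta$.

\begin{lem}\label{lem:pm}
Any $\kappa+1$ nodes of this code determine the file. If $\det R(P)$ is a nonzero polynomial in the entries of $P$, then $f$ can be repaired from $\cH$ with $\beta$ symbols per helper.
\end{lem}

\begin{proof}
The symmetry of $A$ and $B$ gives, for all $h\ne f$,
\begin{equation}\label{eq:sym}
C_h(e_f)-C_f(e_h)=(\Lambda_h-\Lambda_f)B(e_h,e_f).
\end{equation}
So $\kappa+1$ nodes determine $\kappa$ values of $B(e_h,x)$ for each node $h$ among them. Interpolation gives $B(e_h,x)$, then $B$, and then $A$.

An entry of $P$ occurs, linearly, in only $\kappa$ columns of $R(P)$. The determinant thus has degree at most $\kappa<q$ in each entry, so $R(P)$ is invertible for some $P$ over $\Fq$. Helper $h$ sends $P(\Lambda_h-\Lambda_f)^{-1}C_h(e_f)$. By (\ref{eq:sym}), these symbols form the image under $R(P)$ of the pair $w(x)=PB(x,e_f)$, $C=C_f$. Hence they determine $C_f$.
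\end{proof}

The hypothesis of Lemma~\ref{lem:pm} can be checked over $\Fb$. It is also unchanged if all $\Lambda_h$ are conjugated by the same invertible matrix, since this amounts to a change of variables in $P$ and $C$. Appendices~\ref{app:a} and~\ref{app:b} use these two observations to prove parts (a) and (b).

\subsection{Subpacketization Level}\label{sec:alpha}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:dc} and~\ref{thm:repair}, it remains to choose parameters satisfying (\ref{eq:design}) and to estimate (\ref{eq:alpha}). Note that the spaces $X_h\otimes U_h$ do not depend on which other nodes are helping.

Suppose that $d_1\ge2k-2$. By Lemma~\ref{lem:short} we may assume $\kappa=s_1$. Then $p(s)=1$ for all $s\in S$, the levels are $\{1\}$ and $\{2,\dots,\kappa\}$, and $N=\kappa$. Take $\mu=y_2=1$ and $y_1=L/\kappa$. Since $\kappa z(s)=\lcm(s,\kappa)$ divides $L$, condition (\ref{eq:design}) holds, and $\alpha=L$.

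Now suppose that $d_1<2k-2$. Let $p_1>p_2>\cdots$ be the distinct values of $p(s)$, and put $p=p_1=\lceil\kappa/s_1\rceil$. Define
\[
G=\kappa^p/p!\le(\mathrm{e}\kappa/p)^p\le(\mathrm{e}s_1)^p .
\]
We have $N=\binom{\kappa}{p}N_0\le GN_0$, where $N_0$ is the multinomial coefficient of the levels contained in $[p]$.

To bound $N_0$, give the weight $1/(2(v+1)^2)$ to the level $\{p_v\}$. Give the same weight to the level just below it, if that level exists and is not $\{p_{v+1}\}$. The weights have sum less than one. By the multinomial theorem, $N_0\le\prod_{j=1}^p\pi_j^{-1}$, where $\pi_j$ is the weight of the level containing $j$. The value $p_v$ arises from some $s\ge v+1$, and $v\le\kappa$, so
\[
p_v\le\lceil\kappa/(v+1)\rceil\le2\kappa/(v+1).
\]
It follows that $\pi_j^{-1}\le8\kappa^2/j^2$ for every $j\in[p]$. Hence $N_0\le8^pG^2$.

If $p(s)=j\ge2$, then $z(s)\le s<\kappa/(j-1)$. For such a level $I_i=\{j\}$ take $y_i=\lfloor\kappa/(j-1)\rfloor$. The product of these numbers is at most $\kappa^{p-1}/(p-1)!\le G$. Take $y_i=1$ for the other levels with $i>1$. Finally, take
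\[
(y_1,\mu)=(s_\delta,L)\qquad\text{or}\qquad(y_1,\mu)=(L,\lcm(1,\dots,\kappa)).
\]
Both choices satisfy (\ref{eq:design}). Hanson \cite{Hanson} proved that $\lcm(1,\dots,\kappa)<3^\kappa$, so the better choice gives
\[
\alpha\le L\min\{s_\delta,3^k\}\,8^pG^4 .
\]
Since $8\mathrm{e}^4<5^4$, this proves (\ref{eq:high}).
\end{proof}

In (\ref{eq:high}) we have $p\le2\kappa/s_1$, so $\alpha/L=2^{O(k)}$ for every $D$. If $k/d_1\le\rho<1$, then $p\le\lceil\rho/(1-\rho)\rceil$, and $\alpha/L$ is polynomial in $d_\delta$ for fixed $\rho$. Since $s_\delta\le L$, the least subpacketization $\alpha^*$ of a linear adaptive MSR code over large fields satisfies
\[
\tfrac12\ln L+\frac{k-1}{8s_1}\ \le\ \ln\alpha^*\ \le\ 2\ln L+\frac{8(k-1)}{s_1}\ln(5s_1)
\]
for every $n$. In particular, $\ln\alpha^*=\Theta(k+\ln L)$ when $s_1$ is bounded.

The estimate (\ref{eq:high}) is much larger than (\ref{eq:alpha}) for small parameters. Consider the case $n=14$, $k=10$ discussed in \cite{MMK}, with $D=\{11,12,13\}$. The levels are $\{1,2\},\{3\},\{4\},\{5\},\{6,\dots,9\}$, so $N=7560$. We may take $\mu=1$ and $(y_1,\dots,y_5)=(1,4,1,2,1)$, which gives $\alpha=60480$. Theorem~\ref{thm:repair} allows $q=2^{48}$, so a node stores less than $0.4$ megabytes. The codes of \cite{YeBarg} and \cite{LLT} have $\alpha=12^{14}\approx1.3\cdot10^{15}$ and $\alpha=12^7\approx3.6\cdot10^7$, respectively.

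\section{Conclusion}

For every set of helper numbers in the range $d\ge2k-2$, the least subpacketization of a bandwidth adaptive MSR code equals the divisibility bound $L$. It is attained over fields of size $n^3$ or more, and over fields of linear size unless $L$ is small. For all other sets, the subpacketization can be kept within a factor $2^{O(k)}$ of $L$, however many nodes there are.

We have not determined the exact optimum when $d_1<2k-2$. In particular, we do not know whether $\alpha=L$ becomes possible there once $L$ is large compared with $k$. It also remains to find explicit coefficients for these codes, and to remove the condition $\alpha\ge2d_\delta^3$ from Theorem~\ref{thm:field}(b).

\appendices

\section{Proof of Theorem~\ref{thm:field}(a)}\label{app:a}

We use the code of Section~\ref{sec:field} with $y=L/\kappa$ and $\Lambda_h=\Lambda(e_h)$, where $\Lambda(x)$ is upper bidiagonal. Its diagonal entries are monic polynomials $\lambda_1(x),\dots,\lambda_y(x)$ of degree $\kappa$, and its $(j,j+1)$ entry is $1/(x-a_j)$. The matrices $\Lambda_h$ are defined and have invertible differences provided that
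\begin{equation}\label{eq:distinct}
\prod_{j}\prod_{h<h'}\big(\lambda_j(e_h)-\lambda_j(e_{h'})\big)\cdot\prod_j\prod_h(a_j-e_h)\ne0 .
\end{equation}
We will show that one further condition for each pair $(f,s)$ covers all helper sets at once.

Fix $f\in[n]$ and $s\in S$, and let $\beta=\kappa y/s\le y$. Fix a $\beta\times y$ Vandermonde matrix $P_0$ over $\Fb$, with columns $v_1,\dots,v_y$, any $\beta$ of which are independent. Put $Q_j(x)=(\lambda_j(x)-\lambda_j(e_f))/(x-e_f)$. Consider the homogeneous linear system
\begin{equation}\label{eq:limit}
\eta(x)v_j=u_j(x)Q_j(x)\quad(1\le j\le y),\qquad u_j(a_j)=0\quad(\beta\le j<y).
\end{equation}
The unknowns are a row vector $\eta$ of $\beta$ polynomials of degree less than $s-1$, and polynomials $u_1,\dots,u_y$ of degree less than $s-\kappa$. There are $ys-\beta$ scalar unknowns and as many equations. Let $\Delta_{f,s}$ be the determinant of the system, viewed as a polynomial in the $a_j$ and the non-leading coefficients of the $\lambda_j$.

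\emph{Step 1: $\Delta_{f,s}$ is a nonzero polynomial.}
Take $s-1$ distinct points of $\Fb$. Go around them cyclically to form sets $T_1,\dots,T_y$, giving $T_j$ the next $\kappa$ points if $\beta\le j<y$ and the next $\kappa-1$ points otherwise. No set receives a point twice, because $\beta<y$ implies $\kappa\le s-1$. The sizes add up to $\beta(s-1)$, so each point lies in exactly $\beta$ sets.

For $\beta\le j<y$, let $a_j$ be one point of $T_j$. For every $j$, let $Q_j$ be the monic polynomial whose roots are the $\kappa-1$ remaining points of $T_j$, and put $\lambda_j=(x-e_f)Q_j$. In a solution of (\ref{eq:limit}), $\eta v_j$ vanishes on $T_j$. Hence $\eta$ vanishes at all $s-1$ points. This gives $\eta=0$, and then $u_j=0$ for all $j$.

\emph{Step 2: Choice of the coefficients.}
A coefficient of $\lambda_j$ enters at most $s-\kappa$ columns of (\ref{eq:limit}), with degree at most one. The variable $a_j$ enters at most one row, with degree less than $s-\kappa$. So $\Delta_{f,s}$ has degree at most $s-\kappa$ in each variable. The left side of (\ref{eq:distinct}) is a nonzero polynomial because $\kappa\ge2$, and it has degree less than $2n^2$ in each variable. Its product with all the $\Delta_{f,s}$ has degree less than $n^3/2+2n^2\le n^3$ in each variable, since $n\ge4$. As $q\ge n^3$, this product is nonzero at some point with coordinates in $\Fq$. Fix such a point.

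\emph{Step 3: Every helper set satisfies Lemma~\ref{lem:pm}.}
Suppose that $\det R(P)$ vanishes identically for some $f\in[n]$ and some $\cH$ of size $\kappa+s$. Replace the $(j,j+1)$ entry of $\Lambda(x)$ by $\epsilon_j/(x-a_j)$. For nonzero $\epsilon_j$ this is a conjugation by a diagonal matrix, so the determinant still vanishes. The determinant is a polynomial in the $\epsilon_j$, so it vanishes for all their values. Take $P=P_0$, $\epsilon_j=0$ for $j<\beta$, and $\epsilon_j=\epsilon$ for $j\ge\beta$, where $\epsilon$ is an indeterminate.

Then $R(P_0)$ has a nonzero left null vector over $\Fb(\epsilon)$. Let $\Pi(x)=\prod_{h\in\cH}(x-e_h)$. By Reed--Solomon duality, the vectors orthogonal to the evaluations of all polynomials of degree less than $\kappa$ are the vectors $(\theta(e_h)/\Pi'(e_h))_{h\in\cH}$ with $\deg\theta<s$. Apply this to the $w$-part and to the $C$-part of (\ref{eq:R}). We obtain row vectors $\theta$ and $u$ of polynomials of degree less than $s$, not both zero, such that
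\[
r(x)=u(x)\big(\Lambda(x)-\Lambda(e_f)\big)-\theta(x)P_0
\]
vanishes at all roots of $\Pi$. Scale $(\theta,u)$ so that its coefficients lie in $\Fb[\epsilon]$ and are not all divisible by $\epsilon$.

For $j\le\beta$, the entry $r_j$ is a polynomial of degree less than $\kappa+s$, so $r_j=0$. Evaluating at $e_f$ gives $\theta(e_f)v_j=0$ for these $j$. Hence $\theta(e_f)=0$ and $r(e_f)=0$.

For $\beta\le j<y$, the entry $r_{j+1}$ is $\epsilon u_j(a_j)/(x-a_j)$ plus a polynomial of degree less than $\kappa+s$. Therefore
\[
r_{j+1}(x)=\epsilon\,u_j(a_j)\,\frac{\Pi(x)}{\Pi(a_j)(x-a_j)},
\]
since the difference of the two sides is a polynomial of degree less than $\kappa+s$ with $\kappa+s$ roots. As $r(e_f)=0$ and $\Pi(e_f)\ne0$, we get $u_j(a_j)=0$. Thus $r=0$.

Now set $\epsilon=0$. The pair $(\theta,u)$ stays nonzero and satisfies $\theta v_j=u_j(\lambda_j-\lambda_j(e_f))$ for all $j$, which forces $\deg u_j<s-\kappa$. With $\eta=\theta/(x-e_f)$ we obtain a nonzero solution of (\ref{eq:limit}). This contradicts $\Delta_{f,s}\ne0$. Lemmas~\ref{lem:pm} and~\ref{lem:short} now give the required code. \hfill$\square$

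\section{Proof of Theorem~\ref{thm:field}(b)}\label{app:b}

We again use the code of Section~\ref{sec:field}, with $y=\alpha/\kappa$. Here $n$ and $d_\delta$ are the parameters of the shortened code. Put $r=d_\delta+2\ge5$. For each $s\in S$, the number $z(s)$ divides $y$, and
\begin{equation}\label{eq:many}
\frac{y}{z(s)}\ge\frac{\alpha}{s_1s_\delta}\ge\frac{2d_\delta^3}{(d_\delta-1)^2}\ge2r .
\end{equation}
Write $y=r_1+\dots+r_\nu$ with $r\le r_i<2r$, and identify $\Fq^y$ with $\prod_i\mathbb{F}_{q^{r_i}}$. Let $\Lambda_h$ be multiplication by an element $(a_{h,1},\dots,a_{h,\nu})$ of this product. The differences are invertible if, for each $i$, the elements $a_{h,i}$ are distinct.

Over $\Fb$ the matrices $\Lambda_h$ are simultaneously diagonalizable. The diagonal entries $\lambda_{h,1},\dots,\lambda_{h,y}$ are the $r_1$ Frobenius images of $a_{h,1}$, then the $r_2$ Frobenius images of $a_{h,2}$, and so on.

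Fix $f$ and $\cH$ with $|\cH|=\kappa+s$, and let $z=z(s)$ and $b=z\kappa/s\le z$. Divide $[y]$ into windows of size $z$, namely the residue classes modulo $y/z$. By (\ref{eq:many}), no window contains two positions from the same factor $\mathbb{F}_{q^{r_i}}$. In the diagonal basis, let $P$ consist of one block for each window, each block being a fixed $b\times z$ matrix in which any $b$ columns are independent. Up to sign, $\det R(P)$ is then a product of one determinant per window.

Regard the determinant of a window as a polynomial in the quantities $\gamma_{h,j}=1/(\lambda_{h,j}-\lambda_{f,j})$. Each $\gamma_{h,j}$ multiplies a matrix of rank one, so the polynomial has degree at most one in it. To see that the polynomial is nonzero, pick $s$ helpers and give them $b$ positions of the window each, cyclically, so that every position is given to $\kappa$ helpers. Set $\gamma_{h,j}=1$ if $h$ receives $j$, and $\gamma_{h,j}=0$ otherwise. For a null vector $(w,C)$, the $\kappa$ helpers that were not picked force $w=0$. Each picked helper $h$ then forces the entries of $C(e_h)$ in its $b$ positions to vanish. Every entry of $C$ has $\kappa$ roots, so $C=0$.

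After clearing denominators, each triple consisting of $f$, $\cH$ and a window gives a nonzero polynomial in the $\lambda_{h,j}$, of degree at most $|\cH|<2n$ in each variable. We choose the elements $a_{h,i}$ one at a time, keeping all these polynomials nonzero in the remaining variables.

A polynomial contains at most one Frobenius image of $a_{h,i}$, and the Frobenius map is injective. It therefore excludes fewer than $2n$ values of $a_{h,i}$. By Lemma~\ref{lem:short}, at most $n^{d_\delta+1}$ pairs $(f,\cH)$ are needed, and for each pair $a_{h,i}$ occurs in at most $r_i$ windows. Distinctness excludes fewer than $2n$ further values. The number of excluded values is thus less than
\[
2r_in^{r}+2n\le(2n)^{r_i}\le q^{r_i},
\]
so a choice is always available. At the end all the determinants are nonzero, and Lemmas~\ref{lem:pm} and~\ref{lem:short} give the required code. \hfill$\square$

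\end{document}
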